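\documentclass[10pt, reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\x}{\mathrm{x}}
\newcommand{\y}{\mathrm{y}}
\renewcommand{\labelenumi}{\roman{enumi})}

\begin{document}

\title[Maximal regularity without the square root]
{Maximal parabolic regularity on distribution spaces without the square root}
\author{Claude}
\date{Autonomous unpublished manuscript}


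\begin{abstract}
We give a short proof of the theorem of Haller-Dintelmann and Rehberg that
divergence operators with real, bounded, measurable coefficients and mixed
boundary conditions have maximal parabolic regularity on Sobolev spaces of
negative order. Earlier proofs first identify the domain of the square root of
the operator in $L^p$. We estimate the semigroup directly, using two energy
estimates and Poincar\'e's inequality.
\end{abstract}

\maketitle

\section{Introduction}
Parabolic equations with surface densities or inhomogeneous Neumann data are
naturally posed in Sobolev spaces of negative order. Haller-Dintelmann and
Rehberg proved in \cite[Thm.~5.4]{HR} that $-\nabla \cdot \mu \nabla$, with
real, symmetric $L^\infty$-coefficients and mixed boundary conditions, has
maximal parabolic regularity on $\breve H^{-1,q}_\Gamma$. Their geometries are
Gr\"oger's regular sets with volume-preserving charts, and $q$ ranges over an
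interval $[2,q_{\mathrm{iso}}^*[$ determined by the elliptic regularity of the
operator. From this they obtained their main result \cite[Thm.~5.16]{HR}, which
admits a Robin term and spaces of differentiability between $-1$ and $0$.

Our aim is a short proof of both results, see Theorems~\ref{t-central}
and~\ref{t-robin}. It works for every $q \in [2,\infty[$, and it requires
neither the symmetry of $\mu$ nor that the charts preserve volume.

Let us first describe the existing proofs. All that we know of transport
maximal regularity from $L^q$ to $\breve H^{-1,q}_\Gamma$ by the square root of
$L := -\nabla \cdot \mu \nabla + 1$, and so they need the two inequalities
\begin{equation} \label{e-root}
  c^{-1} \|u\|_{H^{1,p}} \le \|L^{1/2} u\|_{L^p} \le c \|u\|_{H^{1,p}},
  \qquad 1 < p \le 2.
\end{equation}
In \cite{HR} such inequalities are derived on model sets from theorems of
Duong/McIntosh and Auscher/Tchamitchian, and the parabolic equation is then
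localized. Auscher, Badr, Haller-Dintelmann and Rehberg \cite{ABHR} proved
\eqref{e-root} globally and thereby reached all $q \in [2,\infty[$, in a wider
class of geometries than ours. They use Gaussian bounds, the
$\mathcal H^\infty$-calculus, Riesz transforms, Hardy's inequality, a
Calder\'on-Zygmund decomposition of Sobolev functions and the interpolation
theory of the spaces $H^{1,p}_\Gamma$. For non-symmetric $\mu$ one needs, in
addition, the solution of Kato's problem \cite{EHT}. This approach was extended
to systems in \cite{Egert, Bechtel} and is also followed in \cite[Sect.~7]{MR}.
There are recent new proofs for maximal regularity on $L^q$ \cite{EGH} and for
the Riesz transform bound, i.e.\ the left inequality in \eqref{e-root}
\cite{Ouh26}. The transfer, however, also requires the right inequality, which
accounts for most of the work in \cite{ABHR}.

We use neither inequality, nor any of the tools just listed for their proof. By
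a theorem of Weis \cite{Weis} and duality, it is enough to show that the
semigroup $\e^{-zL}$ is $\mathcal R$-bounded on $H^{1,p}_\Gamma$. Whereas
$L^{1/2}$ involves all length scales, $\e^{-zL}$ involves only one, namely
$r = |z|^{1/2}$. We write $u = g + b$, where $g$ is an average of $u$ at this
scale. By Poincar\'e's inequality, the local $L^a$ means of $u$ and $\nabla u$,
with $a$ close to $1$, control both the local $L^2$ means of $\nabla g$ and the
local $L^a$ means of $b/r$. The usual energy estimate takes care of $g$. It also
takes care of $b$, once finitely many resolvents have lifted $b$ from $L^a$ to
$L^2$. Thus the local $L^2$ means of $\nabla \e^{-zL} u$ are dominated by a
maximal function that does not depend on $z$, and the Fefferman-Stein inequality
gives $\mathcal R$-boundedness. The estimate that lifts $b$ also controls the
Robin term, for which \cite{HR} invokes elliptic H\"older regularity.

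The individual devices are known, and our contribution is to combine them so as
to bypass \eqref{e-root}. The exponential weights are those of Davies
\cite{Davies}, and the test functions those of Moser \cite{Moser}. The function
$g$ is a quasi-interpolant in the manner of Cl\'ement \cite{Clement}. It may be
seen as a one-scale substitute for the Calder\'on-Zygmund decompositions in
\cite{Auscher, ABHR}. Bounds for local means of $\nabla \e^{-tL} u$ by a maximal
function of $\nabla u$ occur in the study of Riesz transforms for $p > 2$, see
\cite{ACDH, Auscher}. On the Lebesgue scale, the passage from weighted estimates
to maximal regularity is due to Blunck and Kunstmann \cite{BK, Kunstmann}.

Sections~\ref{sec-not} and~\ref{sec-prel} fix the setting.
Section~\ref{sec-semi} contains the estimate for the semigroup, and in
Section~\ref{sec-max} we deduce maximal parabolic regularity.

\section{Notation and general assumptions} \label{sec-not}
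The following hypotheses are in force in the whole paper.
\begin{itemize}
\item $\Omega \subseteq \R^d$, $d \ge 2$, is a bounded domain, $\Gamma$ is
  relatively open in $\partial\Omega$, and $D := \partial\Omega \setminus
  \Gamma$ is the Dirichlet part of the boundary.
\item $\mu \in L^\infty(\Omega;\R^{d \times d})$, and there is $\mu_\bullet > 0$
  with $\mu(\x) \xi \cdot \xi \ge \mu_\bullet |\xi|^2$ for all $\xi \in \R^d$
  and almost all $\x \in \Omega$.
\end{itemize}
Function spaces are complex and are taken over $\Omega$, unless another set is
named. Let $C^\infty_\Gamma$ consist of the restrictions to $\Omega$ of smooth
functions on $\R^d$ whose support does not meet $D$. For $0 < \varsigma \le 1$
and $1 < p < \infty$, its closure in the Bessel potential space
$H^{\varsigma,p}$ is called $H^{\varsigma,p}_\Gamma$. As in \cite{HR},
$\breve H^{-\varsigma,q}_\Gamma$ is the space of continuous anti-linear forms on
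$H^{\varsigma,q'}_\Gamma$, where $1/q + 1/q' = 1$, and a function $f$ is
identified with the form $\varphi \mapsto \int_\Omega f \overline\varphi \dd\x$.
We abbreviate $V := H^{1,2}_\Gamma$ and $V' := \breve H^{-1,2}_\Gamma$.

We put $\nabla_1 u := (u,\nabla u)$ and norm $H^{1,p}_\Gamma$ by
$\|\nabla_1 u\|_{L^p}$. For $F \in L^q(\Omega;\C^{1+d})$ let $\nabla_1^* F$ be
the form $\varphi \mapsto \int_\Omega F \cdot \nabla_1 \overline\varphi \dd\x$.
By the Hahn-Banach theorem every $f \in \breve H^{-1,q}_\Gamma$ can be written
as
\begin{equation} \label{e-HB}
  f = \nabla_1^* F \quad \text{with} \quad
  \|F\|_{L^q} = \|f\|_{\breve H^{-1,q}_\Gamma}.
\end{equation}
If $X \hookrightarrow V'$ is a Banach space, then a continuous operator
$B : V \to V'$ is considered on $X$ with the domain
$\dom_X(B) := \{ v \in V \cap X : Bv \in X \}$.

The model sets are $K := {]-1,1[}^d$, $K_- := K \cap \{x_d < 0\}$,
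$\Sigma := K \cap \{x_d = 0\}$ and $\Sigma_0 := \Sigma \cap \{x_{d-1} < 0\}$.
We write $B(\x,\rho)$ for an open ball and $\Omega(\x,\rho) := \Omega \cap
B(\x,\rho)$. Constants $c$ may change from line to line. They may depend on the
geometry, the coefficients and the exponents, but never on the functions being
estimated or on the parameters $r$, $z$, $\lambda$, $w$ below.

\section{Preliminaries} \label{sec-prel}
In this section we specify the geometry, draw from it a local Poincar\'e
inequality and define the operators. From now on we suppose that
$\Omega \cup \Gamma$ is regular in the sense of Gr\"oger \cite{Groeger}.

\begin{assumption} \label{a-geo}
Each $\x \in \partial\Omega$ has an open neighborhood $\Upsilon$ and a
bi-Lipschitz mapping $\phi$ of $\Upsilon$ onto $K$ with $\phi(\x) = 0$,
$\phi(\Omega \cap \Upsilon) = K_-$, $\phi(\partial\Omega \cap \Upsilon) =
\Sigma$ and $\phi(\Gamma \cap \Upsilon) \in \{\emptyset, \Sigma, \Sigma_0\}$.
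\end{assumption}

Up to shrinking $\Upsilon$ and a dilation, this is part a) of
\cite[Assumption~3.2]{HR} for a Lipschitz domain. We do not impose part b). On
$\partial\Omega$ we fix a measure $\sigma$ comparable to the
$(d-1)$-dimensional Hausdorff measure, for instance the one built from the
charts in \cite{HR}.

\begin{remark} \label{r-sob}
We use three standard facts on Sobolev spaces over Lipschitz domains.
\begin{enumerate}
\item Put $\nu := d/(d-1)$. Then $W^{1,1}$ embeds into $L^\nu$ and has a
  continuous trace in $L^1(\partial\Omega)$. Applied to $|h|^2$, this gives
  \begin{equation} \label{e-sob}
    \|h\|_{L^{2\nu}}^2 + \|h\|_{L^2(\partial\Omega)}^2
    \le c \|h\|_{L^2} \|\nabla_1 h\|_{L^2}, \qquad h \in V.
  \end{equation}
\item The trace is continuous from $H^{\varsigma,p}$ to $L^p(\partial\Omega)$
  if $1/p < \varsigma \le 1$, see \cite[Ch.~VII]{JW}.
\item $V$ is invariant under multiplication by Lipschitz functions. If
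  $v \in V$ is real and $\Phi : \R \to \R$ is Lipschitz and piecewise $C^1$ with
  $\Phi(0) = 0$, then $\Phi(v) \in V$, the chain rule holds, and $\Phi$ commutes
  with the trace.
\end{enumerate}
\end{remark}

\begin{lemma} \label{l-poin}
Let $a \in {]1,2]}$. There are $\rho_0 \in {]0,1]}$ and $\Lambda \ge 1$ such
that the following holds for all $\x \in \Omega$ and $\rho \in {]0,\rho_0]}$.
One has $|\Omega(\x,\rho)| \ge \rho^d/c$, and for each $u \in C^\infty_\Gamma$
there is $\alpha \in \C$ with
\[ \|u - \alpha\|_{L^a(\Omega(\x,\rho))}
   \le c \rho \|\nabla u\|_{L^a(\Omega(\x,\Lambda\rho))},
\]
where $\alpha = 0$ if $B(\x,\rho)$ meets $D$.
\end{lemma}

\begin{proof}
If $B(\x,\rho) \subseteq \Omega$, this is Poincar\'e's inequality on a ball.
Otherwise pick $\y \in B(\x,\rho) \cap \partial\Omega$, and pick it in $D$ if
possible. Finitely many sets $\phi^{-1}(\frac12 K)$ cover $\partial\Omega$. Let
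$\ell \ge 1$ be a common bi-Lipschitz constant of these charts, and take one
with $\phi(\y) \in \frac12 K$. If $\rho_0$ is small, then $B(\y,2\rho) \subseteq
\Upsilon$ and $P := \phi(\y) + 2\ell\rho K_- \subseteq K_-$. Hence
\[ \phi^{-1}\bigl( K_- \cap B(\phi(\x),\rho/\ell) \bigr) \subseteq
   \Omega(\x,\rho) \subseteq \phi^{-1}(P) \subseteq \Omega(\x,\Lambda\rho),
   \qquad \Lambda := 1 + 2\sqrt d\, \ell^2.
\]
The first inclusion gives the bound on the measure. The other two reduce the
inequality to Poincar\'e's inequality for the Lipschitz function
$u \circ \phi^{-1}$ on $P$, which is a rescaled copy of $K_-$. If $\y \in D$,
this function vanishes on $\phi(\y) + 2\ell\rho(\Sigma \setminus \Sigma_0)$,
that is, on half a face of $P$. In that case Poincar\'e's inequality holds with
$\alpha = 0$.
\end{proof}

Let $\varkappa \in L^\infty(\Gamma,\sigma)$, possibly complex valued. We define
operators from $V$ to $V'$ by
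\[ \langle -\nabla \cdot \mu \nabla v, \varphi \rangle :=
   \int_\Omega \mu \nabla v \cdot \nabla \overline\varphi \dd\x, \qquad
   \langle Qv, \varphi \rangle :=
   \int_\Gamma \varkappa\, v\, \overline\varphi \dd\sigma,
\]
and put
\[ A := -\nabla \cdot \mu \nabla + Q, \qquad
   L := -\nabla \cdot \mu \nabla + 1 = \nabla_1^* \mu_1 \nabla_1,
   \quad \text{where } \mu_1 := \operatorname{diag}(1,\mu).
\]
Replacing $\mu$ by its transpose gives an operator $L^T$ of the same type.

By ellipticity there is $\vartheta \in {]0,\pi/6[}$ such that all numbers
$\mu_1(\x)\xi \cdot \overline\xi$, $\xi \in \C^{1+d}$, lie in the sector
$|\arg \tau| \le \frac\pi2 - 3\vartheta$. For $\tau$ in this sector,
\begin{equation} \label{e-angle}
  |\lambda| + |\tau| \le c |\lambda + \tau| \qquad \text{whenever }
  |\arg\lambda| \le \tfrac\pi2 + 2\vartheta,
\end{equation}
since the angle between $\lambda$ and $\tau$ is at most $\pi - \vartheta$. By
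the Lax-Milgram lemma, $(\lambda + L)^{-1} : V' \to V$ exists and is uniformly
bounded for these $\lambda$. Hence $\lambda(\lambda+L)^{-1} = 1 -
L(\lambda+L)^{-1}$ is uniformly bounded on $V'$, and $-L$ generates an analytic
semigroup there. For $r > 0$ and $|\arg\zeta| < 2\vartheta$ it is given by
\begin{equation} \label{e-cauchy}
  \e^{-\zeta r^2 L} = \frac{1}{2\pi i} \int_\gamma \e^{\lambda\zeta}
  (\lambda + r^2 L)^{-1} \dd\lambda,
\end{equation}
where $\gamma$ is the upward oriented boundary of $\{ \lambda : |\lambda| \ge 1,
\ |\arg\lambda| \le \frac\pi2 + 2\vartheta \}$. In particular, $\e^{-zL}$ maps
$V'$ continuously into $V$, and
\begin{equation} \label{e-adj}
  \langle \e^{-zL} f, \varphi \rangle =
  \langle f, \e^{-\overline z L^T} \varphi \rangle,
  \qquad f \in V', \ \varphi \in V.
\end{equation}

\section{Mapping properties for $\e^{-zL}$} \label{sec-semi}
Let $r > 0$ and $\delta \in {]0,1]}$. By a \emph{weight} we mean a function
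$w = \e^\psi$, where $\psi : \R^d \to \R$ has Lipschitz constant at most
$\delta/r$. Along with $w$, also $1/w$ is a weight. We write
\[ \|f\|_{p,w} := \Bigl( r^{-d} \int_\Omega |wf|^p \dd\x \Bigr)^{1/p}.
\]
For $w = \e^{-\delta|\x - \cdot|/r}$ this is an $L^p$ mean of $f$ around $\x$ at
scale $r$. In this section the constants $c$ do not depend on $\delta$, and
`$\delta$ small' refers to a bound that depends only on $\mu$, $d$ and the
exponents. Our goal is the following estimate.

\begin{theorem} \label{t-key}
Let $m \in \N$, $a := (2\nu^m)'$, and let $\delta$ be small. If $z \neq 0$,
$|\arg z| \le \vartheta$ and $r = |z|^{1/2}$, then for every weight $w$
\[ \|\nabla_1 \e^{-zL} u\|_{2,w} \le c \|\nabla_1 u\|_{a,w},
   \qquad u \in C^\infty_\Gamma.
\]
\end{theorem}

Observe that $a$ tends to $1$ as $m \to \infty$. We prepare the proof with two
energy estimates.

\begin{lemma} \label{l-L2}
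Let $\delta$ be small, $\lambda \in \gamma$ and $f, F \in L^2$. Then
$v := (\lambda + r^2L)^{-1}(f + r\nabla_1^* F)$ satisfies
\[ \|v\|_{2,w} + r \|\nabla_1 v\|_{2,w}
   \le c \bigl( \|f\|_{2,w} + \|F\|_{2,w} \bigr).
\]
\end{lemma}

\begin{proof}
Call the left hand side $N$. We have $\nabla_1(w^2 v) = w^2(\nabla_1 v + E)$
with $|E| \le 2\delta|v|/r$. Testing the equation for $v$ with $w^2 v$ gives
\[ \int_\Omega w^2 \bigl( \lambda |v|^2 + r^2 \mu_1 \nabla_1 v \cdot
   \nabla_1 \overline v \bigr) \dd\x
   = \int_\Omega w^2 \bigl( f \overline v + r F \cdot (\nabla_1 \overline v +
   \overline E) - r^2 \mu_1 \nabla_1 v \cdot \overline E \bigr) \dd\x.
\]
By \eqref{e-angle}, ellipticity and the Cauchy-Schwarz inequality,
$N^2 \le c (\|f\|_{2,w} + \|F\|_{2,w}) N + c\delta N^2$. For small $\delta$ the
last term can be absorbed.
\end{proof}

In the sequel we abbreviate $R := (1 + r^2 L)^{-1}$.

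\begin{lemma} \label{l-Lq}
Let $q \in [2,\infty[$, let $\delta$ be small and $f, F \in L^q$. Then
$v := R(f + r\nabla_1^* F)$ satisfies
\[ \|wv\|_{L^{\nu q}} + \|wv\|_{L^q(\partial\Omega)}
   \le c r^{-1/q} \|wG\|_{L^q}, \qquad \text{where } G := |f| + |F|.
\]
\end{lemma}

\begin{proof}
Since $\mu$ is real, we may take $f$, $F$ and $v$ real. For $n \in \N$ put
\[ v_n := \min(|v|,n), \qquad \omega := w\,(w v_n)^{(q-2)/2}, \qquad
   N^2 := \int_\Omega \omega^2 \bigl( v^2 + r^2 |\nabla_1 v|^2 \bigr) \dd\x,
\]
where $\omega = w$ if $q = 2$. As $\omega$ is bounded, $N$ is finite. By
Remark~\ref{r-sob}~iii) the functions $\varphi := \omega^2 v$ and
$h := \omega v$ belong to $V$, and
\[ \nabla\varphi = \omega^2 (\beta \nabla v + q v \nabla\psi), \qquad
   |\nabla h| \le \tfrac q2\, \omega \bigl( |\nabla v| + |v|/r \bigr),
\]
with $\beta = q - 1$ on $\{|v| < n\}$ and $\beta = 1$ elsewhere. Testing the
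equation for $v$ with $\varphi$ gives
\[ \int_\Omega \omega^2 \bigl( (1 + r^2) v^2 + r^2 \beta\, \mu\nabla v \cdot
   \nabla v \bigr) \dd\x
   = \int_\Omega \bigl( f\varphi + rF \cdot \nabla_1\varphi
   - q r^2 \omega^2 v\, \mu\nabla v \cdot \nabla\psi \bigr) \dd\x.
\]
Thus $N^2 \le c \|\omega G\|_{L^2} N + c\delta N^2$, with $c$ independent of
$n$, and we absorb the last term. H\"older's inequality and
$\|wv_n\|_{L^q}^q \le \|h\|_{L^2}^2 \le N^2$ yield
\[ N^2 \le c \|\omega G\|_{L^2}^2 \le c \|wv_n\|_{L^q}^{q-2} \|wG\|_{L^q}^2
   \le c N^{2 - 4/q} \|wG\|_{L^q}^2,
\]
that is, $N^2 \le c\|wG\|_{L^q}^q$. Since $r\|\nabla_1 h\|_{L^2} \le cN$, we get
from \eqref{e-sob}
\[ \|h^2\|_{L^\nu} + \|h^2\|_{L^1(\partial\Omega)} \le c r^{-1} N^2
   \le c r^{-1} \|wG\|_{L^q}^q.
\]
As $n \to \infty$, $h^2$ increases to $|wv|^q$, both in $\Omega$ and on
$\partial\Omega$.
\end{proof}

\begin{corollary} \label{c-lift}
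Let $a = (2\nu^m)'$ and let $\delta$ be small. Then
$\|R^m b\|_{2,w} \le c\|b\|_{a,w}$ for all $b \in L^2$.
\end{corollary}

\begin{proof}
Because $d/\nu = d - 1$, Lemma~\ref{l-Lq} with $F = 0$ gives
$\|Rf\|_{\nu q,w} \le c\|f\|_{q,w}$. We apply this for $q = 2, 2\nu, \dots,
2\nu^{m-1}$ to the $L^2$-adjoint $R^* = (1 + r^2L^T)^{-1}$ and the weight $1/w$.
The result is $\|(R^*)^m f\|_{a',1/w} \le c\|f\|_{2,1/w}$, and the assertion is
the dual estimate with respect to the measure $r^{-d}\dd\x$.
\end{proof}

Next we split a function at the scale $r$, respecting the Dirichlet condition.

\begin{lemma} \label{l-split}
Let $a \in {]1,2]}$ and $r > 0$. Every $u \in C^\infty_\Gamma$ is a sum
$u = g + b$ with $g, b \in C^\infty_\Gamma$ such that, for all weights $w$,
\[ \|\nabla_1 g\|_{2,w} + r^{-1}\|b\|_{a,w} \le c\|\nabla_1 u\|_{a,w}.
\]
\end{lemma}

\begin{proof}
Put $\rho := 3\sqrt d\, r$. If $\rho > \rho_0$, take $g = 0$. Otherwise fix
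$0 \le \eta \in C_0^\infty(K)$ whose integer translates sum to $1$. Let
$\eta_j := \eta(\cdot/r - j)$ and $K_j := r(j + K)$, where $j$ runs through
those points of $\Z^d$ for which $K_j$ meets $\Omega$. Choose $\x_j \in K_j \cap
\Omega$, let $\alpha_j$ be the constant that Lemma~\ref{l-poin} assigns to $u$
and $B(\x_j,\rho)$, and set
\[ g := \sum_j \alpha_j \eta_j, \qquad
   b := u - g = \sum_j (u - \alpha_j)\eta_j, \qquad
   e_j := r^{-d/a} \|\nabla_1 u\|_{L^a(\Omega(\x_j,\Lambda\rho))}.
\]
Since $K_j \subseteq B(\x_j,\rho)$, we have $\alpha_j = 0$ whenever $K_j$ meets
$D$. Hence $g \in C^\infty_\Gamma$. The balls $B(\x_j,\Lambda\rho)$ have bounded
overlap, and on each of them $w$ is comparable to $w_j := w(\x_j)$. So
Lemma~\ref{l-poin} gives
\begin{equation} \label{e-b}
  r^{-a}\|b\|_{a,w}^a \le c \sum_j (w_j e_j)^a \le c\|\nabla_1 u\|_{a,w}^a.
\end{equation}

For $\x \in \Omega$ let $u_\x$ be the mean value of $u$ over $\Omega(\x,r)$. If
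$\x \in K_j$, then $\Omega(\x,r) \subseteq \Omega(\x_j,\rho)$. Thus H\"older's
inequality and both parts of Lemma~\ref{l-poin} show $|u_\x| \le c e_j$ and
$|\alpha_j - u_\x| \le c r e_j$. As $\sum_j \eta_j = 1$ on $\Omega$ and
$|\nabla_1\eta_j| \le c/r$, we obtain
\[ |\nabla_1 g(\x)| = \Bigl| (u_\x,0) + \sum_j (\alpha_j - u_\x)
   \nabla_1\eta_j(\x) \Bigr| \le c \sum_{j \,:\, \x \in K_j} e_j.
\]
Consequently $\|\nabla_1 g\|_{2,w} \le c\|(w_je_j)_j\|_{\ell^2} \le
c\|(w_je_j)_j\|_{\ell^a}$, and \eqref{e-b} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-key}]
Write $z = \zeta r^2$ with $|\zeta| = 1$, and split $u = g + b$ by
Lemma~\ref{l-split}. For $g$ we insert
\[ (\lambda + r^2L)^{-1} g = \lambda^{-1} g -
   \lambda^{-1}(\lambda + r^2L)^{-1} r^2 L g
\]
into \eqref{e-cauchy}. For $b$ we use
\[ \e^{-\zeta r^2L} b = (1 + r^2L)^m \e^{-\zeta r^2L} R^m b
   = (1 - \partial_\zeta)^m \e^{-\zeta r^2L} R^m b
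\]
and differentiate \eqref{e-cauchy} under the integral. Together this gives
\[ \e^{-zL}u = g + \frac{1}{2\pi i}\int_\gamma \e^{\lambda\zeta}
   (\lambda + r^2L)^{-1} \Bigl( (1 - \lambda)^m R^m b -
   \lambda^{-1} r \nabla_1^* (r \mu_1 \nabla_1 g) \Bigr) \dd\lambda.
\]
On the two rays of $\gamma$ we have $|\e^{\lambda\zeta}| \le
\e^{-|\lambda|\sin\vartheta}$. By Lemma~\ref{l-L2} the integral therefore
converges absolutely in $V$, and
\[ \|\nabla_1\e^{-zL}u\|_{2,w} \le c\bigl( \|\nabla_1 g\|_{2,w} +
   r^{-1}\|R^m b\|_{2,w} \bigr).
\]
By Corollary~\ref{c-lift} and Lemma~\ref{l-split} the right hand side is at most
$c\|\nabla_1 u\|_{a,w}$.
\end{proof}

\section{Maximal parabolic regularity for $A$} \label{sec-max}
We now turn to the parabolic equation.

\begin{definition}
Let $s \in {]1,\infty[}$, and let $J = {]0,T[}$ be bounded. A closed, densely
defined operator $B$ on a Banach space $X$ has \emph{maximal parabolic
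regularity} if for each $f \in L^s(J;X)$ the problem $u' + Bu = f$, $u(0) = 0$,
has exactly one solution in $W^{1,s}(J;X) \cap L^s(J;\dom_X(B))$.
\end{definition}

This property depends neither on $s$ nor on $T$, is not affected by adding a
constant to $B$, and implies that $-B$ generates an analytic semigroup, see
\cite{Dore}. The next theorem contains \cite[Thm.~5.4]{HR}.

\begin{theorem} \label{t-central}
Under Assumption~\ref{a-geo}, the operator $-\nabla\cdot\mu\nabla$ has maximal
parabolic regularity on $\breve H^{-1,q}_\Gamma$ for every $q \in [2,\infty[$.
\end{theorem}

\subsection{Auxiliaries}
We quote two general results. A set $\mathcal T$ of operators on a Banach space
$X$ is \emph{$\mathcal R$-bounded} if
\[ \mathbb E \Bigl\| \sum_j \varepsilon_j T_j u_j \Bigr\|_X \le
   c\, \mathbb E \Bigl\| \sum_j \varepsilon_j u_j \Bigr\|_X
\]
for all finite families $T_j \in \mathcal T$, $u_j \in X$, the $\varepsilon_j$
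being independent random signs. Through $\nabla_1$, the space $H^{1,p}_\Gamma$ is
a closed subspace of $L^p(\Omega;\C^{1+d})$. Hence it is a UMD space, and so is
$\breve H^{-1,p'}_\Gamma$. For the same reason, by the Khintchine-Kahane
inequalities, $\mathbb E\|\sum_j \varepsilon_j u_j\|_{H^{1,p}_\Gamma}$ is
comparable to $\|(\sum_j |\nabla_1 u_j|^2)^{1/2}\|_{L^p}$. On a UMD space the
adjoints of an $\mathcal R$-bounded set form an $\mathcal R$-bounded set. For
these facts see \cite[Chs.~4, 6, 8]{HNVW}.

\begin{proposition}[{Weis, \cite[Thm.~4.2]{Weis}}] \label{p-weis}
Let $-B$ generate a bounded analytic semigroup on a UMD space. If
$\{\e^{-zB} : |\arg z| < \vartheta\}$ is $\mathcal R$-bounded for some
$\vartheta > 0$, then $B$ has maximal parabolic regularity.
\end{proposition}

Let $M$ be the Hardy-Littlewood maximal operator on $\R^d$. Recall that
$k * |f| \le \|k\|_{L^1(\R^d)} Mf$ if $k \ge 0$ is radial and decreasing.

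\begin{proposition}[Fefferman/Stein, \cite{FS}] \label{p-FS}
For $p, s \in {]1,\infty[}$ the mapping $(f_j)_j \mapsto (Mf_j)_j$ is bounded on
$L^p(\R^d;\ell^s)$.
\end{proposition}

\subsection{Core of the proof of Theorem~\ref{t-central}}
Fix $q \in [2,\infty[$ and put $p := q'$.

\begin{lemma} \label{l-square}
For all finite families $u_j \in C^\infty_\Gamma$ and $z_j \neq 0$ with
$|\arg z_j| \le \vartheta$,
\[ \Bigl\| \Bigl( \sum_j |\nabla_1 \e^{-z_jL}u_j|^2 \Bigr)^{1/2} \Bigr\|_{L^p}
   \le c \Bigl\| \Bigl( \sum_j |\nabla_1 u_j|^2 \Bigr)^{1/2} \Bigr\|_{L^p}.
\]
\end{lemma}

\begin{proof}
Choose $m$ with $a = (2\nu^m)' < p$, and fix $\delta$ as in Theorem~\ref{t-key}.
Extend $F_j := |\nabla_1 u_j|$ and $G_j := |\nabla_1\e^{-z_jL}u_j|$ by zero to
$\R^d$. Put $r_j := |z_j|^{1/2}$, and let $k_j$ be the multiple of
$\e^{-2\delta|\cdot|/r_j}$ with integral $1$. Theorem~\ref{t-key}, applied with
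the weight $\e^{-\delta|\x - \cdot|/r_j}$, gives
\begin{equation} \label{e-point}
  (k_j * G_j^2)(\x) \le c \bigl( M(F_j^a)(\x) \bigr)^{2/a},
  \qquad \x \in \R^d.
\end{equation}
We estimate $(G_j)_j$ in $L^p(\R^d;\ell^2)$ by duality. Let $h_j \ge 0$ with
$\|\sum_j h_j^2\|_{L^{q/2}(\R^d)} \le 1$. The inequalities of Cauchy-Schwarz and
H\"older yield
\begin{align*}
  \sum_j \int_{\R^d} G_jh_j \dd\x &= \sum_j \int_{\R^d} k_j * (G_jh_j) \dd\x \\
  &\le \Bigl\| \Bigl( \sum_j k_j * G_j^2 \Bigr)^{1/2} \Bigr\|_{L^p(\R^d)}
  \Bigl\| \sum_j k_j * h_j^2 \Bigr\|_{L^{q/2}(\R^d)}^{1/2}.
\end{align*}
By \eqref{e-point} and Proposition~\ref{p-FS} on $L^{p/a}(\R^d;\ell^{2/a})$, the
first factor is at most $c\|(\sum_j F_j^2)^{1/2}\|_{L^p}$. The second factor is
at most $c$. Indeed, $(q/2)' \in {]1,\infty]}$, so that for every $\chi \ge 0$
\[ \int_{\R^d} \chi \sum_j k_j * h_j^2 \dd\x \le \int_{\R^d} M\chi \sum_j h_j^2
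   \dd\x \le c\|\chi\|_{L^{(q/2)'}(\R^d)}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-central}]
We apply Lemma~\ref{l-square} to $L^T$. Since $C^\infty_\Gamma$ is dense both in
$V$ and in $H^{1,p}_\Gamma$, the operators $\e^{-zL^T}$, $|\arg z| < \vartheta$,
extend from $V$ to an $\mathcal R$-bounded set on $H^{1,p}_\Gamma$. By
\eqref{e-adj} their adjoints are the restrictions of the operators
$\e^{-\overline zL}$ to $X := \breve H^{-1,q}_\Gamma \hookrightarrow V'$. So
these leave $X$ invariant and are $\mathcal R$-bounded there.

Let $f \in X$. For $\varphi \in V$ the function $z \mapsto \langle \e^{-zL}f,
\varphi \rangle$ is holomorphic in the sector and tends to $\langle f, \varphi
\rangle$ as $z \to 0$. By uniform boundedness and density the same is true for
all $\varphi \in H^{1,p}_\Gamma$. As this space is reflexive, the semigroup is
weakly holomorphic and weakly continuous on $X$. It is therefore a strongly
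continuous, bounded analytic semigroup on $X$, and its generator is $-L$ with
domain $\dom_X(L)$, see \cite[I.5.8 and II.2.3]{EN}. Now
Proposition~\ref{p-weis} applies.
\end{proof}

\subsection{The operator $A$}
It remains to include the Robin term and the intermediate spaces. The boundary
estimate in Lemma~\ref{l-Lq} shows that $Q$ is a small perturbation of $L$.

\begin{lemma} \label{l-rel}
Let $q \in [2,\infty[$, $\varsigma \in {]1 - \frac1q,1]}$ and
$Y := \breve H^{-\varsigma,q}_\Gamma$. For every $\lambda > 0$ the operator
$\lambda + L$ maps $\dom_Y(L)$ bijectively onto $Y$, and
\begin{equation} \label{e-rel}
  \|Qv\|_Y \le c\lambda^{-1/(2q')} \|(\lambda + L)v\|_Y,
  \qquad v \in \dom_Y(L).
\end{equation}
\end{lemma}

\begin{proof}
Let $f \in Y \hookrightarrow \breve H^{-1,q}_\Gamma$ and
$v := (\lambda + L)^{-1}f \in V$. Write $f = \nabla_1^*F$ as in \eqref{e-HB} and
put $r := \lambda^{-1/2}$. Then $v = R(r\nabla_1^*(rF))$, and Lemma~\ref{l-Lq}
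with $w = 1$ gives
\[ \|v\|_{L^{\nu q}} + \|v\|_{L^q(\partial\Omega)} \le c r^{1 - 1/q}\|f\|_Y.
\]
In particular $v \in L^q \subseteq Y$, whence $v \in \dom_Y(L)$. Moreover,
$\|Qv\|_Y \le c\|v\|_{L^q(\partial\Omega)}$ by H\"older's inequality and
Remark~\ref{r-sob}~ii), since $\varsigma > 1/q'$.
\end{proof}

The following theorem contains \cite[Thm.~5.16]{HR}. Its part iii) is classical,
and part iv) is obtained by the same interpolation argument as in \cite{HR}.

\begin{theorem} \label{t-robin}
Let Assumption~\ref{a-geo} hold, and let $q \in [2,\infty[$, $\varsigma \in
{]1 - \frac1q,1]}$ and $\varkappa \in L^\infty(\Gamma,\sigma)$.
\begin{enumerate}
\item $A$ and $-\nabla\cdot\mu\nabla$ have the same domain in
  $\breve H^{-\varsigma,q}_\Gamma$.
\item Maximal parabolic regularity on $\breve H^{-\varsigma,q}_\Gamma$ passes
  from $-\nabla\cdot\mu\nabla$ to $A$. In particular, $A$ has it on
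  $\breve H^{-1,q}_\Gamma$.
\item Let $p = 2$, or let $\varkappa \ge 0$ and $p \in {]1,\infty[}$. Then $A$
  has maximal parabolic regularity on $L^p$. (For $p < 2$ we mean the closure of
  the operator on $L^2$.)
\item Let $p$ be as in iii) and $p \ge 2d/(d+2)$. Then $A$ has maximal parabolic
  regularity on
  \[ [L^p,\breve H^{-1,q}_\Gamma]_\theta \quad \text{and} \quad
     (L^p,\breve H^{-1,q}_\Gamma)_{\theta,s}, \qquad
     \theta \in {]0,1[}, \ s \in {]1,\infty[}.
  \]
  The endpoint spaces are covered by ii) and iii).
\end{enumerate}
\end{theorem}

\begin{proof}
Put $Y := \breve H^{-\varsigma,q}_\Gamma$ and note that $A + 1 = L + Q$. By
\eqref{e-sob} and Young's inequality, the form of $\lambda + L + Q$ is coercive
on $V$ for large $\lambda$.

i) Lemma~\ref{l-rel} gives $\dom_Y(L) \subseteq \dom_Y(A)$. For large $\lambda$
it also shows that $Q(\lambda + L)^{-1}$ has norm less than $1$ on $Y$. Then
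$\lambda + L + Q$ maps $\dom_Y(L)$ onto $Y$. Since this operator is injective on
$V$, the two domains agree. Their graph norms are equivalent by \eqref{e-rel}.

ii) Let $T \le 1$, and let $Sf$ be the solution of $u' + Lu = f$, $u(0) = 0$. In
the norm of $L^s(J;Y)$ we have $\|(Sf)'\| + \|LSf\| \le c\|f\|$ by the closed
graph theorem. The constant does not depend on $T$, because $f$ may be extended
by zero to $]0,1[$. Also $\|Sf\| \le T\|(Sf)'\|$. So \eqref{e-rel} with
$\lambda = 1/T$ yields $\|QSf\| \le cT^{1/(2q')}\|f\|$. For small $T$, therefore,
$S(1 + QS)^{-1}f$ is the unique solution of $u' + (L + Q)u = f$, $u(0) = 0$. The
second assertion follows from Theorem~\ref{t-central}.

iii) By coercivity, $-(A + \lambda)$ generates a bounded analytic semigroup on
$L^2$ for large $\lambda$. Bounded sets of operators on a Hilbert space are
$\mathcal R$-bounded, so Proposition~\ref{p-weis} settles $p = 2$. If
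$\varkappa \ge 0$, we may take $\lambda = 1$, and for real $v \in V$ we have
$\min(v,1) \in V$ and
\[ \bigl\langle (A + 1)\min(v,1), (v - 1)^+ \bigr\rangle =
   \int_\Omega (v - 1)^+ \dd\x + \int_\Gamma \varkappa (v - 1)^+ \dd\sigma
   \ge 0.
\]
The same holds for the transpose of $\mu$. By the Beurling-Deny criterion
\cite[Ch.~2]{Ouh05}, the semigroup and its adjoint are sub-Markovian, and thus
contractive for all $L^p$ norms, $1 \le p \le \infty$. Lamberton's theorem
\cite{Lamberton} states that the negative generator of a bounded analytic
semigroup on $L^2$ with this contractivity has maximal parabolic regularity on
$L^p$ for $1 < p < \infty$.

iv) Let $Z$ be one of the interpolation spaces. The condition on $p$ ensures
$L^p \hookrightarrow V'$, and the semigroups generated by $-A$ on $L^p$ and on
$\breve H^{-1,q}_\Gamma$ are restrictions of the one on $V'$. They interpolate
to a strongly continuous semigroup on $Z$, so $A$ is closed and densely defined
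on $Z$. For $f \in L^s(J;V')$ let $u$ be the unique solution of $u' + Au = f$,
$u(0) = 0$, in $V'$. By ii) and iii) the mapping $f \mapsto u'$ is bounded on
$L^s(J;L^p)$ and on $L^s(J;\breve H^{-1,q}_\Gamma)$. The functors
$[\cdot,\cdot]_\theta$ and $(\cdot,\cdot)_{\theta,s}$ commute with
$L^s(J;\cdot)$, see \cite[Ch.~1.18.4]{Triebel}, so it is bounded on $L^s(J;Z)$.
For $f \in L^s(J;Z)$ we conclude that $u \in W^{1,s}(J;Z)$ and
$Au = f - u' \in L^s(J;Z)$.
\end{proof}

\begin{remark}
The spaces in iv) are identified in \cite{GGKR}. In particular,
$[L^q,\breve H^{-1,q}_\Gamma]_\varsigma = \breve H^{-\varsigma,q}_\Gamma$ for
$\varsigma \in {]0,1[} \setminus \{1 - \frac1q\}$. Hence iv), with
$\varkappa = 0$ and $p = q$, shows that the hypothesis in ii) is always
fulfilled.
\end{remark}

\section{Concluding Remarks}

\begin{remark}
The charts enter the proof of Theorem~\ref{t-central} only through \eqref{e-sob}
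and Lemma~\ref{l-poin}. The operator is never transformed and the equation is
never localized. This is why neither volume-preserving charts nor the exponent
$q_{\mathrm{iso}}$ of \cite{HR} appear. That $\mu$ is real matters in this proof
only in Lemma~\ref{l-Lq}.
\end{remark}

\begin{remark}
Our argument does not give \eqref{e-root}. That estimate carries more
information than maximal regularity. For instance, it transports the bounded
$\mathcal H^\infty$-calculus to $\breve H^{-1,q}_\Gamma$, see
\cite[Sect.~11]{ABHR}.
\end{remark}

\begin{remark}
The applications to quasilinear equations in \cite[Sect.~6]{HR} are not repeated
here. Theorems~\ref{t-central} and~\ref{t-robin} supply the maximal parabolic
regularity on which they rest.
\end{remark}

\end{document}
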